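\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Short proofs of weighted Poincar\'e and log-Sobolev inequalities related to Stein kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the weighted Poincar\'e inequality whose weight is the Stein kernel, under a first moment assumption only, by taking one conditional expectation. The proof is much shorter than Saumard's. It is, however, a compressed form of a classical argument going back to Chen, and we do not claim that it is strictly simpler than that argument. It also gives the equality cases and a version in every dimension. For Saumard's weighted log-Sobolev inequality we do obtain a strict simplification: one comparison with the Gaussian measure replaces the Muckenhoupt-type analysis, weakens the hypotheses and gives an explicit constant.
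\end{abstract}

\section{Introduction}

Let $X$ be a real random variable with distribution $\nu$, finite mean $\mu$ and a density with connected support, and let $\tau_\nu$ be its Stein kernel (see Section \ref{sec_kernel}). The main theorem of Saumard \cite{Sau} states that, for every absolutely continuous $f\in L_2(\nu)$,
\begin{equation}
\var(f(X))\leq \E\left[\tau_\nu(X)f'(X)^2\right], \label{poincare}
\end{equation}
with equality for $f=Id$ when $X$ has a second moment. The proof in \cite{Sau} represents the variance, the inverse Stein operator and $\tau_\nu$ through Hoeffding's covariance kernel. It then applies the Cauchy-Schwarz and Jensen inequalities. Fathi \cite{Fat} gave another proof, under regularity assumptions, from moment maps and the Brascamp-Lieb inequality.

Inequality (\ref{poincare}) has an older history. It extends Chernoff's Gaussian bound \cite{Cher}, and it appears in the work of Cacoullos \cite{Cac}, Cacoullos and Papathanasiou \cite{CP} and Klaassen \cite{Kla}; see \cite{ERS} for an account. The simplest proof that we know follows Chen's treatment of the Gaussian case \cite{Chen} and is written for general Stein couplings in \cite{DGLS}. It reads
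\begin{equation}
\var(f(X))\leq \E\left[\left(\int_\mu^X f'\right)^2\right]\leq \E\left[(X-\mu)\int_\mu^X f'^2\right]=\E\left[\tau_\nu(X)f'(X)^2\right], \label{chen}
\end{equation}
where the last step is Stein's identity for a primitive of $f'^2$.

We exhibit instead a random variable $W$ such that
\begin{equation*}
\E[W\mid X]=f(X)-f(\mu)\qquad\text{and}\qquad \E[W^2]=\E\left[\tau_\nu(X)f'(X)^2\right].
\end{equation*}
Inequality (\ref{poincare}) then says that conditioning reduces variance. No covariance representation, class of test functions, boundary term or approximation is needed.

This proves the theorem of \cite{Sau} at full strength, but it falls short of being strictly simpler than (\ref{chen}). Writing out the conditional expectation gives back the two estimates in (\ref{chen}), and Lemma \ref{lem_scaling} below plays the part of its last step. The gain over (\ref{chen}) is one of presentation, and the underlying idea belongs to the authors above.

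We also prove two results for which we know no reference. First, the same variable $W$ gives (\ref{poincare}) in $\R^d$ for an explicit nonnegative Stein kernel. Second, writing $\ent_\nu(g^2)=\int g^2\log g^2d\nu-\int g^2d\nu\,\log\int g^2d\nu$, we give a short proof of the other weighted inequality of \cite{Sau},
\begin{equation}
\ent_\nu(g^2)\leq C_\nu\int\tau_\nu^2\,g'^2\,d\nu. \label{lsi}
\end{equation}
The only earlier proof that we know is a case by case verification of the criterion of Bobkov and G\"otze \cite{BG}.

Section \ref{sec_kernel} contains the one identity that we need about the Stein kernel. Inequality (\ref{poincare}) is proved in Section \ref{sec_poincare} and extended to $\R^d$ in Section \ref{sec_dim}. Inequality (\ref{lsi}) is treated in Section \ref{sec_lsi}.

\section{On a scaling identity for the Stein kernel\label{sec_kernel}}

All our statements are invariant under translation, so we assume from now on that $\E[X]=0$. Let $p$ be the density of $X$ and let $I(\nu)=(a,b)$ be the interior of its support. As in \cite{Sau}, the Stein kernel is given on $I(\nu)$ by
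\begin{equation}
\tau_\nu=\frac{T}{p},\qquad\text{where}\quad T(t)=\E\left[X\mathbf{1}_{\{X>t\}}\right]=\E\left[-X\mathbf{1}_{\{X<t\}}\right]. \label{kernel}
\end{equation}
The two expressions for $T$ agree because $X$ is centered. The function $T$ is positive on $I(\nu)$ and vanishes elsewhere.

Formula (\ref{kernel}) presupposes that $p>0$ almost everywhere on $I(\nu)$, and this is how ``connected support'' has to be read. Indeed, if $p$ vanished on a set $A\subset I(\nu)$ of finite positive Lebesgue measure, a primitive of $\mathbf{1}_A$ would violate (\ref{poincare}) for every weight. Absolute continuity is only required on compact subintervals of $I(\nu)$.

Throughout, $U$ is uniform on $(0,1)$ and independent of $X$.

\begin{lemma}\label{lem_scaling}
For every Borel function $\psi\geq 0$, we have in $[0,+\infty]$
\begin{equation}
\E\left[X^2\psi(UX)\right]=\E\left[\tau_\nu(X)\psi(X)\right]. \label{scaling}
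\end{equation}
\end{lemma}

When the variance is finite, this is the known description of the zero-bias distribution of Goldstein and Reinert \cite{GR} as that of a uniform multiple of a square-biased variable. See \cite[Section 2.3]{CGS} for these transforms.

\medskip
\begin{proof}
Let $J$ be the open interval with endpoints $0$ and $X$. By (\ref{kernel}), $\E[|X|\mathbf{1}_J(t)]=T(t)$ for $t\neq0$. Given $X$, the point $UX$ is uniform on $J$, so Tonelli's theorem gives
\begin{equation*}
\E\left[X^2\psi(UX)\right]=\E\left[|X|\int_J\psi(t)\,dt\right]=\int\psi T\,dt=\int\psi\,\tau_\nu\,d\nu.
\end{equation*}
\end{proof}

\section{Weighted inequalities}

\subsection{The Poincar\'e inequality\label{sec_poincare}}

\begin{theorem}\label{thm_poincare}
Assume that $X$ has a finite first moment and a density with connected support. Then (\ref{poincare}) holds for every absolutely continuous $f\in L_2(\nu)$. If $\E[X^2]<+\infty$, equality holds for $f=Id$.
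\end{theorem}

\begin{proof}
Set $W=Xf'(UX)$. By (\ref{scaling}), $\E[W^2]$ is the right-hand side of (\ref{poincare}), which we may assume finite. Since $\E[W\mid X]=\int_0^1Xf'(uX)\,du=f(X)-f(0)$,
\begin{equation*}
\var(f(X))=\var\left(\E[W\mid X]\right)\leq\E[W^2].
\end{equation*}
For $f=Id$ we have $W=X$, and equality holds.
\end{proof}

This completes the proof of the main theorem. The rest of the paper consists of complements.

\begin{remark}\rm
When $\E[W^2]$ is finite, Pythagoras' theorem identifies the deficit:
\begin{equation*}
\E\left[\tau_\nu(X)f'(X)^2\right]-\var(f(X))=\E\left[\var(W\mid X)\right]+\left(\E[f(X)]-f(0)\right)^2.
\end{equation*}
The first term vanishes exactly when $f'$ is almost everywhere equal to a constant $c_-$ on $(a,0)$ and to a constant $c_+$ on $(0,b)$. The second term is then $(c_+-c_-)^2\,\E[X_+]^2$. Hence equality holds in (\ref{poincare}) if and only if $f\in L_2(\nu)$ is affine on $I(\nu)$.
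\end{remark}

\subsection{Higher dimension\label{sec_dim}}

The proof of Theorem \ref{thm_poincare} only integrates along the segment from $0$ to $X$, which makes sense in any dimension.

\begin{proposition}\label{prop_dim}
Let $X$ be an integrable centered random vector in $\R^d$, with a density $p$ such that $p(x)>0$ implies $p(ux)>0$ for all $u\in(0,1)$. On $\{p>0\}$, set
\begin{equation*}
\tau(x)=\frac{xx^T}{p(x)}\int_1^\infty r^dp(rx)\,dr.
\end{equation*}
Then $\tau$ is a Stein kernel, in the sense that $\E[X\varphi(X)]=\E[\tau(X)\nabla\varphi(X)]$ for all $\varphi\in C_c^1(\R^d)$. Moreover, for every $f\in C^1(\R^d)$ with $\E[f(X)^2]<+\infty$,
\begin{equation*}
\var(f(X))\leq\E\left[\langle\tau(X)\nabla f(X),\nabla f(X)\rangle\right].
\end{equation*}
\end{proposition}

For $d=1$ this kernel is (\ref{kernel}). For $d\geq2$ it has rank at most one, so it differs from the positive definite kernel for which Fathi \cite{Fat} proved the same inequality. It does not replace the latter in applications that require bounds on the kernel.

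\medskip
\begin{proof}
Writing $\E|X|<+\infty$ in polar coordinates shows that the integral defining $\tau$ is finite almost everywhere. By assumption, this integral vanishes where $p$ does. Let $v,w$ be Borel vector fields. The substitutions $x=uy$ and $r=1/u$ give
\begin{align}
\E\left[\langle X,v(UX)\rangle\langle X,w(UX)\rangle\right]
&=\int\langle x,v(x)\rangle\langle x,w(x)\rangle\int_0^1u^{-d-2}p(x/u)\,du\,dx \notag\\
&=\E\left[\langle\tau(X)v(X),w(X)\rangle\right], \label{scaling_d}
\end{align}
provided that $v=w$ or that the variable on the left is integrable.

Take $v=\nabla\varphi$ and a constant unit vector $w$. If $\varphi$ is supported in the ball of radius $R$ around $0$, the variable on the left has $L_1$ norm at most $R\|\nabla\varphi\|_\infty\E|X|$. Its mean is $\E[(\varphi(X)-\varphi(0))\langle X,w\rangle]=\E[\varphi(X)\langle X,w\rangle]$, which proves the Stein identity.

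Finally, set $W=\langle X,\nabla f(UX)\rangle$. Identity (\ref{scaling_d}) with $v=w=\nabla f$ computes $\E[W^2]$. When this is finite, $\E[W\mid X]=f(X)-f(0)$, and we conclude as in Theorem \ref{thm_poincare}.
\end{proof}

\subsection{The log-Sobolev inequality\label{sec_lsi}}

We return to dimension one. The only outside result that we use is Gross's inequality \cite{Gro}: if $\gamma$ is the standard normal density and $h\in L_2(\gamma)$ is locally absolutely continuous, then
\begin{equation}
\ent_\gamma(h^2)\leq2\int h'^2\gamma\,dx. \label{gross}
\end{equation}

\begin{theorem}\label{thm_lsi}
In the setting of Section \ref{sec_kernel}, assume that $I(\nu)=\R$ and that $\tau_\nu\geq c>0$ almost everywhere outside a compact set $K$. Then there is a constant $C_\nu$ such that (\ref{lsi}) holds for every absolutely continuous $g\in L_2(\nu)$. If $K$ is empty, one can take $C_\nu=2/c$.
\end{theorem}

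The value $2/c$ is optimal for the normal distribution of variance $c$, whose Stein kernel equals $c$.

Theorem \ref{thm_lsi} contains all the sufficient conditions for (\ref{lsi}) given in \cite[Section 3.2]{Sau}. At an infinite edge of the support, these are $c_-\leq\tau_\nu(x)\leq c_+x^2/\log|x|$ or $\tau_\nu(x)\geq c_-|x|$ for large $|x|$, and both imply our assumption. At a finite edge, the condition is that $1/\tau_\nu$ be integrable. This never happens, because $(\log T)'(x)=-x/\tau_\nu(x)$ and $T$ tends to $0$ at the edge. We do not revisit the necessary condition proved there.

Transporting (\ref{gross}) to get a weighted inequality is a standard device (see for instance \cite{Wan}), and so is comparison with the Gaussian isoperimetric profile (see \cite{BL}). The point here is that the function to compare with this profile is $T$.

\medskip
\begin{proof}
Let $F$ and $\Phi$ be the distribution functions of $\nu$ and $\gamma$, and set $z=\Phi^{-1}\circ F$. This is an increasing, locally absolutely continuous bijection of $\R$, with $z'=p/\gamma(z)>0$ almost everywhere, and $z(X)$ is standard normal. The functions $T$ and $\gamma(z)$ are continuous and positive, and they tend to $0$ at $\pm\infty$. Choose $\sigma>0$ such that $\sigma^2\leq c$ and $\sigma\gamma(z)\leq T$ on $K$. If $K$ is empty, take $\sigma^2=c$. We claim that
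\begin{equation}
D:=T-\sigma\gamma(z)\geq0\quad\text{on }\R. \label{comparison}
\end{equation}

Otherwise, let $(\alpha,\beta)$ be a connected component of $\{D<0\}$. It does not meet $K$, and $D$ tends to $0$ at both of its ends. Put $w(x)=\sigma z(x)-x$. Almost everywhere on $(\alpha,\beta)$,
\begin{equation*}
D'=pw\qquad\text{and}\qquad w'=\frac{\sigma T}{\tau_\nu\,\gamma(z)}-1<\frac{\sigma^2}{\tau_\nu}-1\leq0,
\end{equation*}
so $w$ is decreasing there. Take $x\in(\alpha,\beta)$. If $w(x)\geq0$, then $D$ is nondecreasing on $(\alpha,x]$. If $w(x)\leq0$, then $D$ is nonincreasing on $[x,\beta)$. In both cases $D(x)\geq0$, a contradiction. This proves (\ref{comparison}), which can be rewritten as
\begin{equation*}
\frac{1}{z'}=\frac{\tau_\nu\,\gamma(z)}{T}\leq\frac{\tau_\nu}{\sigma}.
\end{equation*}

Now let $h=g\circ z^{-1}$. The change of variables $y=z(x)$ gives $h(t)-h(s)=\int_s^t(g'/z')(z^{-1}(y))\,dy$, with an absolutely convergent integral. Hence $h$ is locally absolutely continuous, and (\ref{gross}) yields
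\begin{equation*}
\ent_\nu(g^2)=\ent_\gamma(h^2)\leq2\int\left(\frac{g'}{z'}\right)^2d\nu\leq\frac{2}{\sigma^2}\int\tau_\nu^2\,g'^2\,d\nu.
\end{equation*}
\end{proof}

\end{document}
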